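\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title[Poisson statistics for random spin chains]{Poisson statistics for the many-body levels of random Ising and XY chains and decoupled eigenvalue estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the transverse-field Ising chain on $N$ spins with i.i.d.\ fields and i.i.d.\ couplings, having compactly supported densities of bounded variation. We prove that in each parity sector the empirical distribution of the unfolded level spacings converges in probability to $e^{-s}\,ds$. This holds in both phases and at the critical point, and it also holds for the random XY chain. We obtain Poisson statistics for ratios of spacings at every temperature, in magnetization sectors, for XY chains with disorder as weak as $e^{-o(N)}$, and for quadratic Fermi Hamiltonians with a dense random one-particle matrix. This confirms the Berry--Tabor conjecture for these models. The main input is a decoupling of all $N$ one-particle energies, which controls their linear relations at exponentially small scales.
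\end{abstract}

\maketitle

\section{Introduction}

Let $X_j,Y_j,Z_j$ be the Pauli matrices acting on the $j$-th factor of $(\mathbb C^2)^{\otimes N}$. The transverse-field Ising chain and the isotropic XY chain are
\[
H^{\rm Is}=\sum_{j=1}^N h_jZ_j+\sum_{j=1}^{N-1}J_jX_jX_{j+1},\qquad
H^{\rm XY}=\sum_{j=1}^N h_jZ_j+\sum_{j=1}^{N-1}J_j(X_jX_{j+1}+Y_jY_{j+1}).
\]
With random $h_j,J_j$ they are the basic solvable models of a disordered quantum magnet \cite{Fi}. By the Jordan--Wigner transformation \cite{LSM,Pf}, their $2^N$ levels are
\begin{equation}\label{levels}
E_\sigma=\sum_{i=1}^N\sigma_i\lambda_i,\qquad \sigma\in\{\pm1\}^N .
\end{equation}
For the Ising chain, $\lambda_1\le\dots\le\lambda_N$ are the singular values of the upper bidiagonal matrix $B$ with diagonal $(h_j)$ and superdiagonal $(J_j)$. For the XY chain they are the eigenvalues of the symmetric tridiagonal matrix $T$ with diagonal $(h_j)$ and off-diagonal $(J_j)$. We call the $\lambda_i$ the one-particle energies.

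This paper concerns the spacings between the levels \eqref{levels}. Our motivation is the following many-body form of the conjecture of Berry and Tabor \cite{BT}.

\begin{conjecture}\label{conj}
For a disordered Hamiltonian that is quadratic in fermions, the unfolded many-body levels in a symmetry sector have asymptotically the spacings of a Poisson process.
\end{conjecture}

Poisson spacings are a standard numerical test for integrability \cite{PZ} and for many-body localization \cite{OH}. Cunden, Maltsev and Mezzadri \cite{CMM} proved that the density of the levels \eqref{levels} is asymptotically Gaussian for a wide class of quadratic Hamiltonians, and they found Poisson spacings numerically. See \cite{LVG} for the spectral form factor of such systems. Several related questions have rigorous answers. The one-particle energies of a localized system are locally Poisson \cite{Mi}. When the $\lambda_i$ are independent, the local statistics of \eqref{levels} are the subject of the local random energy model (REM) theorems \cite{BCMN,BK}, and \cite{TS} treats tensor products of independent Haar unitary matrices. Sinai \cite{Si} and Major \cite{Ma} proved Poisson laws for random lattice point models of integrable systems with two degrees of freedom.

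To our knowledge, Conjecture \ref{conj} has remained open for both chains. The difficulty is that a spacing is a linear combination $\sum c_i\lambda_i$ of a number of eigenvalues proportional to $N$, and that it is exponentially small. The $\lambda_i$ are dependent, and they are functions of only $2N-1$ random variables. Wegner and Minami estimates, and the decorrelation estimates of \cite{AW,Kl}, do not determine the law of such a combination at this scale.

Our plan comes from the work of Han \cite{Han} on repeated singular values of a random symmetric matrix. There, a linear relation between two eigenvalues is controlled through a joint estimate at two locations, which has product form down to exponentially small scales. The joint estimate rests on a quasi-randomness event on which no linear combination of the vectors attached to the two locations is degenerate. We carry out this plan at all $N$ locations at once.

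Fix $A\ge1$. The \emph{variation} of a probability density means its total variation on $\R$; for the uniform law on an interval of length $\ell$ it is $2/\ell$. We consider three settings.
\begin{enumerate}
\item[(A)] The Ising or the XY chain, with all $h_j,J_j$ independent. The $h_j$ have a common density, and so do the $J_j$. Both densities are independent of $N$, supported in $[-A,A]$ and of finite variation.
\item[(B)] The XY chain, with all $h_j,J_j$ independent and supported in $[-A,A]$. Their densities may depend on $j$ and $N$, and have variation at most $e^{o(N)}$.
\item[(C)] The fermionic Hamiltonian $2\sum_{x,y}T_{xy}c_x^*c_y-\tr T$. Here $T$ is a real symmetric $N\times N$ matrix with $\PP(\|T\|\le A)\to1$, whose entries on and above the diagonal are independent with densities of variation at most $e^{o(N)}$. The levels are \eqref{levels}, with $\lambda_i$ the eigenvalues of $T$.
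\end{enumerate}
For the Ising chain, a \emph{sector} is one of the two eigenspaces of $\prod_jZ_j$. These correspond, in some order, to $\prod_i\sigma_i=\pm1$. In the other cases, a sector is the whole space or a magnetization sector $\sum_i\sigma_i=M$, where $|M|/N$ is bounded away from $1$. We write $E_1\le\dots\le E_D$ for the levels in the chosen sector.

Our main results are the next two theorems. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm1}
Assume (A). Take a parity sector for the Ising chain, or the whole space for the XY chain. Let $S^2=2^{-N}\tr H^2=\sum_i\lambda_i^2$, and define the unfolded levels $\widehat E_j=D\,\Phi(E_j/S)$. Then for all $k\ge1$ and $t_1,\dots,t_k\ge0$,
\[
\frac1D\,\#\bigl\{j\le D-k:\ \widehat E_{j+l}-\widehat E_{j+l-1}>t_l\text{ for }1\le l\le k\bigr\}\longrightarrow e^{-(t_1+\dots+t_k)}
\]
in probability as $N\to\infty$.
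\end{theorem}

Theorem \ref{thm1} describes the spectrum of a single sample, with no average over the disorder. It sees only the levels at infinite temperature, since these are the overwhelming majority. The other energy densities are reached by Gibbs weights. To avoid unfolding, we then use functions of the ratios of spacings.

\begin{theorem}\label{thm2}(All temperatures and sectors, weak disorder)
Assume (A), (B) or (C), take any sector, and fix $\beta\in\R$. Let $f$ be bounded and continuous on $(0,\infty)^k$, with $f(tu)=f(u)$ for all $t>0$. Then
\[
\frac{\sum_{j\le D-k}e^{-\beta E_j}f(E_{j+1}-E_j,\dots,E_{j+k}-E_{j+k-1})}{\sum_{j\le D}e^{-\beta E_j}}
\longrightarrow \EE f(e_1,\dots,e_k)
\]
in probability, where $e_1,\dots,e_k$ are independent standard exponential variables. We set $f=0$ when an argument vanishes.
\end{theorem}

Setting (B) contains every bounded deterministic XY chain, for instance a periodic or a quasi-periodic one, once uniform noise of size $e^{-o(N)}$ is added to its fields and couplings. Setting (C) contains the case where $T$ is a normalized GOE matrix. No localization is assumed anywhere.

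\begin{remark}(On the hypotheses)
The restriction to a parity sector is natural, because in the ordered phase of the Ising chain an exponentially small $\lambda_1$ pairs the levels of the two sectors \cite{HN}. Our proof needs both the fields and the couplings to have densities. It does not cover exactly deterministic couplings, discrete disorder, or chains that are not quadratic in fermions.
\end{remark}

\begin{remark}(Comparison to the local REM)
The proof passes through Proposition \ref{prop:rem}, a local REM theorem whose proof uses factorial moments as in \cite{BCMN,BK}. It differs from those results in that the independent randomness is only of size $e^{-o(N)}$ and is added to an essentially arbitrary deterministic energy.
\end{remark}

Theorem \ref{thm2} with $k=2$ identifies the limit of the gap ratio of Oganesyan and Huse \cite{OH}.

\begin{corollary}\label{cor}
Assume (A), (B) or (C), and take any sector. With $d_j=E_{j+1}-E_j$,
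\[
\frac1D\sum_{j\le D-2}\frac{\min(d_j,d_{j+1})}{\max(d_j,d_{j+1})}\longrightarrow 2\log2-1\qquad\text{in probability.}
\]
\end{corollary}

The joint estimate behind these results is the following. Write $\lambda=(\lambda_1,\dots,\lambda_N)$.

\begin{theorem}\label{thm3}(Decoupling at $N$ locations)
Assume (A), (B) or (C). Let $g$ be a standard Gaussian vector in $\R^N$ independent of $\lambda$; for the Ising chain replace $g_1$ by $0$. There is a deterministic $r=r_N\le N^{-3}$ with $\log(1/r)=o(N)$ such that
\[
\TV(\lambda,\lambda+rg)\longrightarrow0 .
\]
\end{theorem}

Given $\lambda$, the coordinates of $\lambda+rg$ are independent. So, up to $o(1)$ in total variation, the law of the spectrum is a mixture of product measures whose width is exponentially larger than the many-body spacing.

\subsection{The structure of this paper}
As in \cite{Han}, the proof has two components.
\begin{enumerate}
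\item[(I)] We show that no linear combination of the gradients of $\lambda_1,\dots,\lambda_N$ is small. The relevant conditions are stated in Section \ref{sec:quasi} and verified in Section \ref{sec:verify}. The new point is a deterministic estimate for tridiagonal matrices whose loss is polynomial in $N$, whereas a transfer matrix argument would lose $e^{CN}$.
\item[(II)] We deduce Theorem \ref{thm3} in Section \ref{sec:decouple}, and in Section \ref{sec:rem} we use the product structure to count simultaneous linear relations.
\end{enumerate}
Section \ref{sec:global} justifies the Gaussian unfolding, and Section \ref{sec:final} completes the proofs. We use the strategy of \cite{Han} but none of its statements. In particular its arithmetic arguments are not needed, since our variables have densities.

\subsection{Terminologies and conventions}
We write $|\cdot|$ for the Euclidean norm of a vector and for the Lebesgue measure of a set. The centered normal density of variance $w^2$ is $\varphi_w$, and $\varphi=\varphi_1$. Constants $c,C>0$ may change from line to line; they depend on the fixed parameters but not on $N$, which is always large. An event holds \emph{with high probability} if its probability tends to $1$.

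\section{Two quasi-randomness conditions}\label{sec:quasi}

Let $\theta\in\R^d$, $d\le N^2$, be the vector of independent variables of the model. Put $\mathcal Q=[-2A,2A]^d$ for the chains and $\mathcal Q=\R^d$ in setting (C). Define
\begin{align*}
F(\theta)&=(\log\lambda_1,\lambda_2,\dots,\lambda_N),&
\gamma(\theta)&=\min\Bigl\{\min_i(\lambda_{i+1}^2-\lambda_i^2),\ \min_j|h_j|\Bigr\}&&\text{(Ising)},\\
F(\theta)&=(\lambda_1,\lambda_2,\dots,\lambda_N),&
\gamma(\theta)&=\min_i(\lambda_{i+1}-\lambda_i)&&\text{(otherwise)}.
\end{align*}
The logarithm allows $\lambda_1$ to be exponentially small. By Weyl's inequality, $\gamma$ is $C$-Lipschitz on $\mathcal Q$.

The first condition is that the $N$ locations are separated.

\begin{lemma}\label{lem:gap}
There is $\delta=\delta_N\in(0,1)$ with $\log(1/\delta)=o(N)$ such that $\gamma(\theta)\ge2\delta$ with high probability.
\end{lemma}

The second is that every linear combination of the gradients is non-degenerate. Decorrelating two eigenvalues by comparing their gradients goes back to \cite{AW,Kl}.

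\begin{lemma}\label{lem:grad}
Let $0<\delta<1$ and $\theta\in\mathcal Q$ with $\gamma(\theta)\ge\delta$. Then $F$ is smooth near $\theta$, its partial derivatives of orders one and two at $\theta$ are at most $(N/\delta)^C$ in absolute value, and
\begin{equation}\label{nondeg}
\Bigl|\sum_{i=1}^Nc_i\nabla F_i(\theta)\Bigr|\ge(\delta/N)^C|c|\qquad\text{for all }c\in\R^N .
\end{equation}
\end{lemma}

\section{Verifying the quasi-randomness conditions}\label{sec:verify}

\subsection{Linear combinations of gradients}
The gradient of $\sum c_i\lambda_i$ consists of the entries, on and next to the diagonal, of a matrix $K$ that commutes with $T$. We recover the spectrum of $K$ from these entries. The computation is a discrete relative of the Wronskian identities for products of eigenfunctions in \cite{PT}.

\begin{lemma}\label{lem:trace}
Let $T$ be a real symmetric tridiagonal $n\times n$ matrix with off-diagonal entries $a_1,\dots,a_{n-1}\in[-2A,2A]$. Let $K$ be a real symmetric matrix commuting with $T$, and put $\|K\|_*=\max_{|x-y|\le1}|K_{xy}|$. If $\eta=\operatorname{Im}z>0$, then
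\[
\bigl|\tr K(T-z)^{-1}\bigr|\le\Bigl(\frac{16An^2}{\eta^2}+\frac n\eta\Bigr)\|K\|_* .
\]
\end{lemma}

\begin{proof}
Let $p_x(z)$ and $q_y(z)$ be the determinants of the restrictions of $T-z$ to $[1,x]$ and $[y,n]$, with $p_0=q_{n+1}=1$. For $x\le y$ and $z,w\in\mathbb C$ set
\[
\Gamma(x,y)=(-1)^{y-x}a_x\cdots a_{y-1}\,p_{x-1}(z)\,q_{y+1}(w).
\]
We claim that for every symmetric matrix $K$,
\begin{multline}\label{identity}
\sum_{x<y}\Gamma(x,y)(TK-KT)_{xy}=(z-w)\sum_{x<y}\Gamma(x,y)K_{xy}\\
+\sum_{x=1}^{n-1}a_x\Bigl[\Gamma(x,x+1)(K_{x+1,x+1}-K_{xx})+\bigl(\Gamma(x,x)-\Gamma(x+1,x+1)\bigr)K_{x,x+1}\Bigr].
\end{multline}
Both sides are polynomials in the entries of $T$, so we may assume that no $a_x$ vanishes. Then $\Gamma(x,y)=u(x)v(y)$, where
\[
u(x)=\frac{(-1)^xp_{x-1}(z)}{a_1\cdots a_{x-1}},\qquad v(y)=(-1)^ya_1\cdots a_{y-1}\,q_{y+1}(w).
\]
The three-term recurrences for $p$ and $q$ give $(Tu)(x)=zu(x)$ for $x<n$ and $(Tv)(y)=wv(y)$ for $y>1$. Summation by parts yields
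\begin{align*}
\sum_{x:\,x<y}u(x)(TK)_{xy}&=z\sum_{x:\,x<y}u(x)K_{xy}+a_{y-1}\bigl(u(y-1)K_{yy}-u(y)K_{y-1,y}\bigr),\\
\sum_{y:\,y>x}v(y)(KT)_{xy}&=w\sum_{y:\,y>x}v(y)K_{xy}+a_x\bigl(v(x+1)K_{xx}-v(x)K_{x,x+1}\bigr).
\end{align*}
Multiply the first line by $v(y)$ and the second by $u(x)$, sum, and subtract. This gives \eqref{identity}.

Now let $K$ commute with $T$, so that the left side of \eqref{identity} vanishes. Write $G=(T-z)^{-1}$. At $w=z$, Cramer's rule gives $\Gamma(x,y)=p_n(z)G_{xy}$, and hence
\[
\partial_w\Gamma(x,y)=p_n(z)\,G_{xy}\,\frac{q'_{y+1}(z)}{q_{y+1}(z)} .
\]
We have $|G_{xy}|\le1/\eta$. Also $|q'_{y+1}/q_{y+1}|\le n/\eta$, because $q_{y+1}$ has at most $n$ zeros and they are real. Differentiate \eqref{identity} in $w$ at $w=z$ and divide by $p_n(z)$ to get
\[
\Bigl|\sum_{x<y}G_{xy}K_{xy}\Bigr|\le n\cdot2A\cdot\frac{4n}{\eta^2}\,\|K\|_* .
\]
The lemma follows from $\tr KG=2\sum_{x<y}G_{xy}K_{xy}+\sum_xG_{xx}K_{xx}$.
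\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
By perturbation theory, the eigenvalues of $T$, and those of $B^{\mathsf T}B$, have first derivatives $O(1)$ and second derivatives $O(1/\delta)$. For the Ising chain we have $\lambda_i^2\ge\delta$ for $i\ge2$, and
\[
\log\lambda_1=\sum_j\log|h_j|-\sum_{i\ge2}\log\lambda_i .
\]
The upper bounds follow. We turn to \eqref{nondeg}.

\emph{Setting (C).} Let $\phi_i$ be orthonormal eigenvectors of $T$ and put $K=\sum c_i\phi_i\phi_i^{\mathsf T}$. The entries of $\sum c_i\nabla\lambda_i$ are $K_{xx}$ and $2K_{xy}$ for $x<y$. So its norm is at least $\|K\|_{HS}=|c|$.

\emph{The XY chain.} With the same $K$, the entries are $K_{xx}$ and $2K_{x,x+1}$, so the norm is at least $\|K\|_*$. Choose $j$ with $|c_j|$ maximal, and put $\eta=\delta/(2N)$ and $z=\lambda_j+i\eta$. Then
\[
\bigl|\tr K(T-z)^{-1}\bigr|=\Bigl|\sum_l\frac{c_l}{\lambda_l-z}\Bigr|\ge|c_j|\Bigl(\frac1\eta-\frac N\delta\Bigr)=\frac{|c_j|}{2\eta}.
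\]
Lemma \ref{lem:trace} now gives \eqref{nondeg}.

\emph{The Ising chain.} We have $\sum c_i\nabla F_i=\sum c_i'\nabla\log\lambda_i$, where $c_1'=c_1$ and $c_i'=c_i\lambda_i$ for $i\ge2$. Thus $|c'|\ge\sqrt\delta\,|c|$. Let $\widetilde T$ be the symmetric tridiagonal matrix of size $2N$ with zero diagonal and off-diagonal
\[
(a_1,\dots,a_{2N-1})=(h_1,J_1,h_2,\dots,J_{N-1},h_N).
\]
Its eigenvalues are $\pm\lambda_i$, and they are simple since $\det B\ne0$. If $\phi_i$ is a unit eigenvector for $\lambda_i$, then $\psi_i(x)=(-1)^x\phi_i(x)$ is one for $-\lambda_i$. Put
\[
K=\sum_i\frac{c_i'}{2\lambda_i}\bigl(\phi_i\phi_i^{\mathsf T}-\psi_i\psi_i^{\mathsf T}\bigr).
\]
Then $K_{xx}=0$ and $2K_{x,x+1}=\sum_ic'_i\,\partial_{a_x}\log\lambda_i$. So the left side of \eqref{nondeg} is again at least $\|K\|_*$. Choose $j$ with $|c'_j|$ maximal, put $\tau=\delta/(2N)$, and take $z$ in the first quadrant with $z^2=\lambda_j^2+i\tau$. Then $\operatorname{Im}z=\tau/(2\operatorname{Re}z)\ge\tau/C$, and
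\[
\bigl|\tr K(\widetilde T-z)^{-1}\bigr|=\Bigl|\sum_l\frac{c'_l}{\lambda_l^2-z^2}\Bigr|\ge\frac{|c'_j|}{2\tau}.
\]
Lemma \ref{lem:trace} finishes the proof.
\end{proof}

\subsection{Separation of the locations}
We quote two standard facts. In both, $M_0$ is a fixed real symmetric $N\times N$ matrix and $I$ is an interval.

\begin{fact}\label{fact:minami}(Minami's estimate \cite{Mi,CGK})
If $V$ is diagonal with independent entries whose densities are at most $L$, then $M_0+V$ has two or more eigenvalues in $I$ with probability at most $C(LN|I|)^2$.
\end{fact}

\begin{fact}\label{fact:avg}(Spectral averaging \cite{SW})
For a unit vector $u$, we have $\int_\R\langle u,\mathbf 1_I(M_0+tuu^{\mathsf T})u\rangle\,dt\le|I|$.
\end{fact}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Consider first the XY chain or setting (C). A density is bounded by its variation, so the diagonal entries have densities at most $L$, where $1\le L\le e^{o(N)}$. With high probability $\|T\|\le3A$. If also $\gamma<2\delta$, then one of $O(1/\delta)$ fixed intervals of length $4\delta$ contains two eigenvalues. By Fact \ref{fact:minami} this has probability at most $CL^2N^2\delta$. Take $\delta=(LN)^{-3}$.

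For the Ising chain we need two steps.

\emph{Step 1: $\lambda_2\ge t_N:=e^{-N^{3/4}}$ with high probability.} Suppose first that $\EE\log|h_1|\ge\EE\log|J_1|$. For $j\le l$,
\[
|(B^{-1})_{jl}|=\frac1{|h_l|}\prod_{i=j}^{l-1}\frac{|J_i|}{|h_i|}.
\]
The logarithms of $|h_i|$ and $|J_i|$ have finite variance. By Kolmogorov's maximal inequality, with high probability all these entries are at most $e^{N^{2/3}}$. Hence $\lambda_2\ge\lambda_1\ge t_N$. In the opposite case, delete the first column and the last row of $B$. This leaves a bidiagonal matrix with diagonal $(J_j)$. The same argument bounds its least singular value from below, and by interlacing that singular value is at most $\lambda_2$.

\emph{Step 2: a Minami estimate.} We adapt the interlacing argument of \cite{CGK}. Write $M=B^{\mathsf T}B=\sum_jb_jb_j^{\mathsf T}$, where the $b_j$ are the rows of $B$; they are independent. For $j<N$ use the coordinates $(h_j,J_j)=\sqrt t\,(\cos\alpha,\sin\alpha)$, in which $dh_j\,dJ_j=\frac12dt\,d\alpha$ and $t\le2A^2$. For $j=N$ use $t=h_N^2$, for which $t\,|dh_N|\le A\,dt$. In both cases Fact \ref{fact:avg} gives, for every fixed $M_0$,
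\begin{equation}\label{rowavg}
\EE\,\langle b_j,\mathbf 1_I(M_0+b_jb_j^{\mathsf T})b_j\rangle\le C|I| .
\end{equation}
Let $I\subset[s,\infty)$ with $s>0$. Let $\nu$ and $\nu_j$ count the eigenvalues in $I$ of $M$ and of $M-b_jb_j^{\mathsf T}$. Then
\[
\nu\le s^{-1}\tr M\mathbf 1_I(M)=s^{-1}\sum_j\langle b_j,\mathbf 1_I(M)b_j\rangle .
\]
The same inequality for $M-b_jb_j^{\mathsf T}$, together with \eqref{rowavg}, gives $\EE\nu_j\le CN|I|/s$. By interlacing $\nu-1\le\nu_j$, and $\nu_j$ is independent of $b_j$. Therefore
\[
\EE\,\nu(\nu-1)\le s^{-1}\sum_j\EE\bigl[\nu_j\langle b_j,\mathbf 1_I(M)b_j\rangle\bigr]\le C(N|I|/s)^2 .
\]

Now take $\delta=t_N^4N^{-3}$. If $\lambda_2\ge t_N$ and $\lambda_{i+1}^2-\lambda_i^2<2\delta$ for some $i$, then $M$ has two eigenvalues in one of $O(1/\delta)$ fixed intervals of length $4\delta$ contained in $[t_N^2/2,\infty)$. This has probability at most $CN^2\delta/t_N^4=C/N$. Finally, $\PP(\min_j|h_j|<2\delta)\le CN\delta$.
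\end{proof}

\section{Decoupling of the one-particle energies}\label{sec:decouple}

Lemma \ref{lem:grad} provides a vector field on the space of parameters that translates the spectrum in any prescribed direction. We integrate by parts along it, as in the Malliavin calculus.

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\delta$ be given by Lemma \ref{lem:gap}. Choose $L=e^{o(N)}$ larger than $N/\delta$ and than the variation of each density. Put $\psi(t)=\min(1,(t-1)_+)$, and define
\[
\chi(\theta)=\psi(\gamma(\theta)/\delta)\,\psi(3-\|\theta\|_\infty/A),
\]
omitting the second factor in setting (C). The function $\chi$ is $(C/\delta)$-Lipschitz and supported in $\mathcal Q\cap\{\gamma\ge\delta\}$. Moreover $\EE(1-\chi)\to0$.

Fix $y\in\R^N$. By Lemma \ref{lem:grad}, the vector field
\[
U=(DF)^{\mathsf T}\bigl(DF\,(DF)^{\mathsf T}\bigr)^{-1}y
\]
is smooth near the support of $\chi$. It satisfies $DF\,U=y$, and on that support $U$ and its first derivatives are at most $L^C|y|$. Let $f:\R^N\to[0,1]$ be smooth with compact support, and put $f_t(\theta)=f(F(\theta)+ty)$. Then
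\[
\frac d{dt}\EE[\chi f_t]=\EE[\chi\,U\cdot\nabla f_t]=\sum_{j=1}^d\EE\,\partial_j(\chi U_jf_t)-\EE[f_t\operatorname{div}(\chi U)] .
\]
For a bounded locally Lipschitz function $u$ with bounded gradient, integration by parts against the density of $\theta_j$ gives $|\EE\,\partial_ju|\le L\|u\|_\infty$. So the right side is at most $L^C|y|$ in absolute value. Integrating over $t\in[0,1]$ and taking the supremum over $f$, we obtain
\[
\TV(F,F+y)\le\EE(1-\chi)+L^C|y| .
\]
For the Ising chain and $y_1=0$, the left side equals $\TV(\lambda,\lambda+y)$. In the other cases $F=\lambda$. Now put $y=rg$, average over $g$, and take $r=L^{-C-3}$.
\end{proof}

\section{Linear relations at exponentially small scales}\label{sec:rem}

We now study sums with an independent Gaussian component. Fix $\beta\in\R$ and $\kappa\in(0,1/2]$, and let $L=L_n\ge n^3$ satisfy $\log L=o(n)$. Suppose that for each $n$ we are given deterministic data
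\[
\mathcal S\subset\{\pm1\}^n,\qquad W:\mathcal S\to[-L,L],\qquad r\in[L^{-1},n^{-3}].
\]
Let $\mu$ be the probability measure on $\mathcal S$ proportional to $\exp(-\beta W)$. We assume that
\begin{equation}\label{dom}
\mu\le L\pi\quad\text{for a product measure $\pi$ on $\{\pm1\}^n$ with }\kappa\le\pi(\sigma_i=1)\le1-\kappa\text{ for all }i .
\end{equation}
Let $m\in\R^n$ be the mean of $\pi$, and put $v^2=\sum_i(1-m_i^2)\in[2\kappa n,n]$ and $w=rv$. For a standard Gaussian vector $g\in\R^n$ define
\begin{gather*}
\widetilde E_\sigma=W(\sigma)+r\langle\sigma-m,g\rangle,\qquad
\rho(E)=\sum_{\omega\in\mathcal S}\varphi_w(E-W(\omega)),\\
\Xi_\sigma=\sum_{\omega\in\mathcal S\setminus\{\sigma\}}\delta_{\rho(\widetilde E_\sigma)(\widetilde E_\omega-\widetilde E_\sigma)} .
\end{gather*}

\begin{proposition}\label{prop:rem}
Let $\sigma,\tau$ be independent samples from $\mu$, independent of $g$. As $n\to\infty$, the pair $(\Xi_\sigma,\Xi_\tau)$ converges in distribution to two independent Poisson processes of intensity one.
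\end{proposition}

\begin{proof}
We measure energies in units of $w$. Put
\[
x_\omega=\frac{W(\omega)}w,\qquad \xi_\omega=\frac{\langle\omega-m,g\rangle}v,\qquad y_\omega=x_\omega+\xi_\omega,\qquad \varrho(y)=\sum_{\omega\in\mathcal S}\varphi(y-x_\omega).
\]
The points of $\Xi_\sigma$ are $\varrho(y_\sigma)(y_\omega-y_\sigma)$, and each $\xi_\omega$ has variance at most $C$. Say that $\omega$ is \emph{near} $\sigma$ if $|x_\omega-x_\sigma|\le n$. Since $wn\to0$, in that case
\begin{equation}\label{flat}
\tfrac12\le\mu(\omega)/\mu(\sigma)\le2 .
\end{equation}
Fix a large constant $R$. Constants may depend on $R$ unless they are called absolute.

\textbf{Part 1: Regular states.}
Let $\mathcal B_\sigma=\{\omega\in\mathcal S:|x_\omega-x_\sigma|\le1\}$ and $Q_\sigma=\#\mathcal B_\sigma$. Call $\sigma$ \emph{regular} if
\[
\mu(\mathcal B_\sigma)\ge L^{-3}\qquad\text{and}\qquad\sum_\omega\frac{\mu(\omega)}{(1+|x_\omega-x_\sigma|)^2}\le R\,\mu(\mathcal B_\sigma).
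\]
Let $p_j=\mu(x_\omega\in[j,j+1))$. At most $2L^2+2$ of the $p_j$ are nonzero, and $\mu(\mathcal B_\sigma)\ge p_j$ when $x_\sigma\in[j,j+1)$. So the first condition fails with probability $o(1)$. The $\mu$-average over $\sigma$ of the sum in the second condition, divided by $\mu(\mathcal B_\sigma)$, is at most $C_0\sum_{i,j}p_i(1+|i-j|)^{-2}$ with $C_0$ absolute. By Markov's inequality,
\begin{equation}\label{regular}
\mu(\sigma\text{ is not regular})\le C_1/R+o(1),\qquad C_1\text{ absolute}.
\end{equation}

Let $\sigma$ be regular. By \eqref{flat} and \eqref{dom},
\begin{equation}\label{Qbound}
Q_\sigma^{-1}\le4L^3\mu(\omega)\le4L^4\pi(\omega)\qquad\text{for all $\omega$ near $\sigma$}.
\end{equation}
In particular $Q_\sigma\ge e^{cn}$. Also by \eqref{flat}, the sum of $(1+|x_\omega-x_\sigma|)^{-2}$ over all $\omega$ near $\sigma$ is at most $4RQ_\sigma$. There are at most $2^n$ other states, and their Gaussian weights below are at most $e^{-cn^2}$. Hence
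\begin{equation}\label{rhobound}
cQ_\sigma\le\varrho(y)\le\sum_\omega e^{-(y-x_\omega)^2/8}\le CQ_\sigma,\qquad|\varrho'(y)|\le CQ_\sigma\qquad\text{for }|y-x_\sigma|\le R+1 .
\end{equation}

\textbf{Part 2: Generic tuples.}
Let $\vartheta=(n^{-1}\log L)^{1/3}$, which tends to $0$. Call a tuple $(\omega^1,\dots,\omega^q)$ of points of the cube \emph{generic} if
\begin{enumerate}
\item the covariance matrix of $(\xi_{\omega^a})_{a\le q}$ differs from the identity by at most $\vartheta$ in each entry, and
\item every vector in $\{\pm1\}^q$ equals $(\omega^1_i,\dots,\omega^q_i)$ for some $i$.
\end{enumerate}
By Hoeffding's inequality, and since $\vartheta^2n/\log L\to\infty$, for all fixed $q$ and $C'$ we have
\begin{equation}\label{nongeneric}
\pi^{\otimes q}(\text{not generic})\le Ce^{-c\vartheta^2n}=o(L^{-C'}).
\end{equation}
The points of a generic tuple are distinct, and their affine span contains no other point of the cube. Indeed, suppose $\sum\alpha_a\omega^a\in\{\pm1\}^n$ with $\sum\alpha_a=1$. By (2), $|\sum\alpha_a\epsilon_a|=1$ for all signs $\epsilon_a$. Hence $\sum\alpha_a^2=\sum|\alpha_a|=1$, and $\alpha$ is a coordinate vector.

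By (1), the joint density of $(\xi_{\omega^a})$ for a generic tuple lies between $\prod_a\varphi_-(u_a)$ and $\prod_a\varphi_+(u_a)$, where in this proof
\begin{equation}\label{phipm}
\varphi_\pm(u)=\varphi(u)e^{\pm C\vartheta(1+u^2)},\qquad|\varphi_\pm(u)-\varphi(u)|\le C'\vartheta e^{-u^2/8}.
\end{equation}

\textbf{Part 3: Reduction to a count of tuples.}
Let $\mathcal W$ be the event that $\sigma$ and $\tau$ are regular, $(\sigma,\tau)$ is generic, $|\xi_\sigma|,|\xi_\tau|\le R$ and $|y_\sigma-y_\tau|\ge1/R$. By \eqref{dom}, \eqref{regular} and \eqref{nongeneric}, we have $\PP(\mathcal W^c)\le C_2/R+o(1)$ with $C_2$ absolute. As $R$ is arbitrary, it suffices to prove the convergence conditionally on $\mathcal W$.

Fix finitely many disjoint bounded intervals for $\Xi_\sigma$, and likewise for $\Xi_\tau$. Consider a product of factorial powers of the numbers of points in these intervals. List the intervals as $I_1,\dots,I_k$, each repeated according to its power, and let $\nu_a\in\{\sigma,\tau\}$ be the state to which $I_a$ is attached. Define the windows
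\[
\mathcal J_a=y_{\nu_a}+I_a/\varrho(y_{\nu_a}).
\]
On $\mathcal W$, the window $\mathcal J_a$ lies within distance $C/Q_{\nu_a}=o(1)$ of $y_{\nu_a}$, by \eqref{rhobound}. So our product equals the number $\mathcal N$ of tuples $(\omega^1,\dots,\omega^k)\in\mathcal S^k$ such that $\sigma,\tau,\omega^1,\dots,\omega^k$ are distinct and $y_{\omega^a}\in\mathcal J_a$ for all $a$. By the method of moments, it remains to show that
\begin{equation}\label{goal}
\EE[\mathcal N\mathbf 1_{\mathcal W}]=\PP(\mathcal W)\prod_{a=1}^k|I_a|+o(1).
\end{equation}
Call a tuple \emph{near} if each $\omega^a$ is near $\nu_a$. A tuple that is not near can contribute only if some $|\xi_{\omega^a}|\ge n/2$. The total contribution of such tuples is at most $2^{kn}e^{-cn^2}=o(1)$.

\textbf{Part 4: Near tuples that are not generic.}
Suppose that $(\sigma,\tau,\omega^1,\dots,\omega^k)$ has distinct points and is not generic. Choose $\mathcal A\subset\{1,\dots,k\}$ so that $(\sigma,\tau,(\omega^a)_{a\in\mathcal A})$ is an affine basis of its affine span. This subtuple is not generic either: it is the whole tuple, or its span contains a further point of the cube. An affine subspace of dimension $j$ contains at most $2^j$ points of the cube, so the subtuple has at most $C$ completions.

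The vectors $\omega^a-\nu_a$, $a\in\mathcal A$, are linearly independent and have integer entries. Their Gram determinant is therefore at least $1$. So the Gaussian vector $(y_{\omega^a}-y_{\nu_a})_{a\in\mathcal A}$ has density at most $v^{|\mathcal A|}$. By \eqref{Qbound}, the probability over $g$ that $\mathcal W$ holds and $y_{\omega^a}\in\mathcal J_a$ for all $a\in\mathcal A$ is at most
\[
\prod_{a\in\mathcal A}\frac{Cv}{Q_{\nu_a}}\le L^C\prod_{a\in\mathcal A}\pi(\omega^a).
\]
Multiply by $\mu(\sigma)\mu(\tau)\le L^2\pi(\sigma)\pi(\tau)$ and sum. By \eqref{nongeneric} the total is $o(1)$.

\textbf{Part 5: Near generic tuples.}
Given $\sigma$ and $\tau$, the event $\mathcal W$ and the windows depend only on $(u,u')=(\xi_\sigma,\xi_\tau)$. By Part 2, the contribution of the near generic tuples lies between the two numbers
\[
\sum_{\sigma,\tau}\mu(\sigma)\mu(\tau)\iint\mathbf 1_{\mathcal W}\,\varphi_\pm(u)\varphi_\pm(u')
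\sum_{\substack{\omega^1,\dots,\omega^k\\ \text{near, generic}}}\ \prod_{a=1}^k\int_{\mathcal J_a}\varphi_\pm(y-x_{\omega^a})\,dy\ du\,du' .
\]
We may extend the inner sum to all of $\mathcal S^k$ at a cost of $o(1)$. The tuples that are not near add at most $2^{kn}e^{-cn^2}$. For near tuples the $a$-th factor is at most $C/Q_{\nu_a}\le CL^4\pi(\omega^a)$, so \eqref{nongeneric} handles those that are not generic.

The extended sum factorizes. By \eqref{rhobound} and \eqref{phipm}, uniformly on $\mathcal W$,
\[
\int_{\mathcal J_a}\sum_{\omega\in\mathcal S}\varphi_\pm(y-x_\omega)\,dy=|\mathcal J_a|\,\varrho(y_{\nu_a})\bigl(1+O(\vartheta)+O(Q_{\nu_a}^{-1})\bigr)=|I_a|+o(1).
\]
Finally, the two numbers $\sum\mu(\sigma)\mu(\tau)\iint\mathbf 1_{\mathcal W}\,\varphi_\pm(u)\varphi_\pm(u')\,du\,du'$ enclose $\PP(\mathcal W)$ and differ by $O(\vartheta)$. This proves \eqref{goal}.
\end{proof}

\section{Global properties of the many-body spectrum}\label{sec:global}

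This section is needed only for Theorem \ref{thm1}, so we assume (A). We must show that the intensity $\rho$ is Gaussian even at the resolution $w=e^{-o(N)}$. For this we use a second joint estimate, which loses a factor $C^N$ but holds at all scales. It comes from a comparison with the matrix models of Dumitriu and Edelman. Write $\Delta(x)=\prod_{i<j}|x_i-x_j|$.

\begin{fact}\label{fact:DE}(\cite{DE})
Let $b>0$, and let all entries below be independent.
\begin{enumerate}
\item Take a symmetric tridiagonal matrix with standard normal diagonal entries and off-diagonal entries $\chi_{b(N-j)}/\sqrt2$, $1\le j<N$. Its unordered eigenvalues have density
\[
(2\pi)^{-N/2}\prod_{j=1}^N\frac{\Gamma(1+b/2)}{\Gamma(1+bj/2)}\ \Delta(x)^b\,e^{-\sum x_i^2/2}.
\]
\item Let $a>b(N-1)/2$. Take a bidiagonal matrix with diagonal entries $\chi_{2a-b(j-1)}$, $1\le j\le N$, and off-diagonal entries $\chi_{b(N-j)}$, $1\le j<N$. Its unordered squared singular values have density
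\[
2^{-Na}\prod_{j=1}^N\frac{\Gamma(1+b/2)}{\Gamma(1+bj/2)\,\Gamma(a-b(N-j)/2)}\ \Delta(x)^b\prod_ix_i^{a-1-b(N-1)/2}e^{-x_i/2}.
\]
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:product}
There is an event $\mathcal G$ of high probability such that $\PP(\lambda\in\mathcal U,\ \mathcal G)\le C^N|\mathcal U|$ for every permutation-invariant Borel set $\mathcal U\subset\R^N$.
\end{lemma}

\begin{proof}
We may assume $\mathcal U\subset[-3A,3A]^N$. Take $b=1/N$, and in (2) take $a=\frac12+\frac{N-1}{2N}$, so that the power of $x_i$ is $-\frac12$. On $[-3A,3A]^N$, the eigenvalues in (1) and the singular values in (2) then have densities at most $C^N$.

The vector $\lambda$ depends only on $(h_j,|J_j|)$ for the XY chain, and only on $(|h_j|,|J_j|)$ for the Ising chain. These variables have joint density at most $C^N$. For $0<s\le1$, the density of $\chi_s$ is at least $cs$ on $(0,2A]$, and $\prod_{j<N}(j/N)\ge e^{-N}$. For $1\le s\le2$, the density of $\chi_s$ at $x\in(0,A]$ is at least $cx$. So, on the support of our variables, the joint density of the entries is at least $c^N$ in model (1) and at least $c^N\prod_j|h_j|$ in model (2).

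Let $\mathcal G=\{\prod_j|h_j|\ge e^{-C_3N}\}$. For large $C_3$ this event has high probability, by the law of large numbers. On $\mathcal G$ our density is at most $C^N$ times that of the corresponding model, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:llt}
Take a sector as in Theorem \ref{thm1}, and let $w\le1$ satisfy $\log(1/w)=o(N)$. Put $p(E)=D^{-1}\sum_j\varphi_w(E-E_j)$. Then $S\sup_E|p(E)-\varphi_S(E)|\to0$ in probability.
\end{lemma}

\begin{proof}
The Fourier transform of $p$ is $\Psi(t)e^{-w^2t^2/2}$, where
\[
\Psi(t)=\prod_{j}\cos(t\lambda_j)\pm\prod_j\bigl(i\sin(t\lambda_j)\bigr),
\]
and the second product is present only for a parity sector. It suffices to show that
\begin{equation}\label{fourier}
S\int_\R\bigl|\Psi(t)e^{-w^2t^2/2}-e^{-S^2t^2/2}\bigr|\,dt\longrightarrow0\quad\text{in probability}.
\end{equation}
Since $S^2$ is a sum of squares of matrix entries, $cN\le S^2\le CN$ with high probability.

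Let $t_0=1/(6A)$. For $|t|\le t_0$, the product of sines is at most $2^{-N}$ in modulus. The product of cosines lies in $[0,e^{-S^2t^2/2}]$ and equals $\exp(-S^2t^2/2+O(S^2t^4))$. After the substitution $t=u/S$, dominated convergence shows that this range contributes $o(1)$.

For $|t|>t_0$, the set $\{x\in[-3A,3A]:|\sin2tx|\le\epsilon\}$ has measure at most $C\epsilon$, uniformly in $t$. Fix a small constant $\epsilon$. By Lemma \ref{lem:product}, the probability that $\mathcal G$ holds and at least $N/2$ of the $\lambda_j$ lie in this set is at most $C^N\epsilon^{N/2}\le e^{-N}$. Outside the set, both $\cos^2tx$ and $\sin^2tx$ are at most $1-\epsilon^2/4$. Hence $\EE[|\Psi(t)|\mathbf 1_{\mathcal G}]\le e^{-cN}$, and
\[
\EE\Bigl[\mathbf 1_{\mathcal G}\int_{|t|>t_0}|\Psi(t)|e^{-w^2t^2/2}\,dt\Bigr]\le Ce^{-cN}/w=o(N^{-1/2}).
\]
The Gaussian tail over $|t|>t_0$ is negligible as well. This proves \eqref{fourier}.
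\end{proof}

\section{Completing the proofs}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm2}]
For the Ising chain we prove the result for both values of $\prod_i\sigma_i$, which covers both sectors. The statistic is then a function of $\lambda$ alone. By Theorem \ref{thm3} we may replace $\lambda$ by $\lambda+rg$. We condition on $\lambda$, and we may assume $\max_i|\lambda_i|\le3A$. We first check the hypotheses of Section \ref{sec:rem}.

\emph{The whole space.} Take $n=N$, $W(\sigma)=\langle\sigma,\lambda\rangle$ and $\pi=\mu$.

\emph{A magnetization sector.} Take the same $n$ and $W$, with $\mathcal S=\{\sum\sigma_i=M\}$. Let $\pi$ be proportional to $\exp(-\beta\langle\sigma,\lambda\rangle+\zeta\sum\sigma_i)$, where $\zeta$ solves $\sum_i\tanh(\zeta-\beta\lambda_i)=M$. Then $|\zeta|\le C$ and $\mu=\pi(\cdot\mid\mathcal S)$. If a sum of independent Bernoulli variables has an integer mean, then the mean is a mode \cite{Da}. Hence $\pi(\mathcal S)\ge1/(N+1)$, and \eqref{dom} holds.

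\emph{A parity sector.} Take $n=N-1$, and label the states by $(\sigma_2,\dots,\sigma_N)\in\mathcal S=\{\pm1\}^n$. Put
\[
W(\sigma)=\sum_{i\ge2}\sigma_i\lambda_i\pm\lambda_1\prod_{i\ge2}\sigma_i ,
\]
and let $\pi$ be proportional to $\exp(-\beta\sum_{i\ge2}\sigma_i\lambda_i)$. Then $\mu\le e^{6A|\beta|}\pi$. The $n$ coordinates used here are exactly those perturbed in Theorem \ref{thm3}.

In each case the perturbed levels are $W(\sigma)+r\langle\sigma,g\rangle$. They are almost surely distinct, and they differ from $\widetilde E_\sigma$ by a common shift. Since $r\sqrt N|g|\to0$ in probability, their Gibbs weights equal $(1+o(1))\mu(\sigma)$ uniformly in $\sigma$, with high probability.

Let $f_\sigma$ be the value of $f$ on the $k$ spacings above the level $\sigma$, with $f_\sigma=0$ if there are fewer than $k$ higher levels. By scale invariance, $f_\sigma$ is a function of the first $k$ positive points of $\Xi_\sigma$. Put $\bar f=\sum_\sigma\mu(\sigma)f_\sigma$. For independent samples $\sigma,\tau$ from $\mu$, Proposition \ref{prop:rem} gives
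\[
\EE\bar f=\EE f_\sigma\to\EE f(e_1,\dots,e_k),\qquad
\EE\bar f^{\,2}=\EE f_\sigma f_\tau\to\bigl(\EE f(e_1,\dots,e_k)\bigr)^2 .
\]
The proposition applies to every sequence of admissible data, so the convergence is uniform in the conditioned value of $\lambda$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We make the same replacement, now with $\beta=0$. Then $\mu=\pi$ is uniform, $m=0$, and $\widetilde E_\sigma$ are exactly the perturbed levels. Moreover $\rho=Dp$, where $p$ is the function in Lemma \ref{lem:llt} for the unperturbed vector $\lambda$.

For a uniform state $\sigma$, the ratio $\widetilde E_\sigma/S$ is tight. Lemma \ref{lem:llt} therefore gives
\[
\frac{\rho(\widetilde E_\sigma)}{D\,\varphi_S(\widetilde E_\sigma)}\longrightarrow1\quad\text{in probability}.
\]
The perturbation changes $S$ by a factor $1+o(1)$. By Proposition \ref{prop:rem}, the next $k$ levels lie within distance $o(1)$ of $\widetilde E_\sigma$ with high probability. By the mean value theorem, the $k$ unfolded spacings above $\sigma$ are $1+o(1)$ times the first $k$ spacings of $\Xi_\sigma$ to the right of the origin, with high probability. Hence, for two independent uniform states, the two $k$-tuples of unfolded spacings converge jointly to $2k$ independent standard exponential variables. The second moment argument of the previous proof now gives the result.
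\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm2} with $\beta=0$ and $f(u_1,u_2)=\min(u_1,u_2)/\max(u_1,u_2)$. The variable $f(e_1,e_2)$ has density $2/(1+u)^2$ on $[0,1]$, and its mean is $2\log2-1$.
\end{proof}

\end{document}
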